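\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{f}[thm]{Fact}
\newtheorem{de}[thm]{Definition}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\overline{\mathbb{D}}}
\title{Spectrally reasonable measures on all locally compact Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
A measure on a locally compact Abelian group $G$ is spectrally reasonable if adding it to a measure with a natural spectrum always gives a measure with a natural spectrum. We prove in full the conjecture of Ohrysko and Wojciechowski: for non-discrete $G$ these measures form the space $M_{00}(G)\oplus\CC\delta_0$ if $G$ is compact, and $\CC\delta_0$ if it is not. We also solve the corresponding problem for convolution, and we show that every measure is a sum of two measures with natural spectra, where the theorem of Hatori and Sato requires three. The additive results extend to Fourier-Stieltjes algebras of large classes of non-commutative groups.
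\end{abstract}
\maketitle

\section{Introduction}
We begin with notation; the background in harmonic analysis can be found in \cite{r}. For an element $x$ of a commutative unital Banach algebra, $\sigma(x)$ is its spectrum and $r(x)$ its spectral radius. The closed unit disc is $\DD$, and $\chi_E$ is the indicator function of a set $E$. Throughout, $G$ is a locally compact Abelian group and $M(G)$ is its measure algebra. The dual group $\widehat G$ is regarded as a subset of the Gelfand space of $M(G)$. We write $M_d(G)$ for the discrete measures and $M_{00}(G)$ for the ideal of measures whose Gelfand transforms vanish off $\widehat G$.

\begin{de}
A measure $\mu\in M(G)$ has a natural spectrum, written $\mu\in\cN(G)$, if $\sigma(\mu)$ is the closure of $\widehat\mu(\widehat G)$.
\end{de}

This class was studied by M. Zafran \cite{z}. It contains $M_d(G)$ and $M_{00}(G)\supset L^1(G)$. On the other hand, $\cN(G)\neq M(G)$ for every non-discrete $G$. This is the Wiener--Pitt phenomenon, established in that generality by J. H. Williamson \cite{w}. The following decompositions, from \cite{h} and \cite{hs}, show that $\cN(G)$ is then not closed under addition.

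\begin{thm}[Hatori; Hatori, Sato]\label{HS}
If $G$ is non-compact then $M(G)=\cN(G)+L^1(G)$. If $G$ is compact then $M(G)=\cN(G)+\cN(G)+M_d(G)$.
\end{thm}

This led P. Ohrysko and M. Wojciechowski \cite{ow1} to ask which perturbations preserve $\cN(G)$.

\begin{de}
A measure $\mu\in M(G)$ is spectrally reasonable, written $\mu\in\cS(G)$, if $\mu+\cN(G)\subset\cN(G)$.
\end{de}

In \cite{ow2} they determined $\cS(G)$ for the circle and for the groups $\mathbb{R}^n\times D$ with $n\geq1$ and $D$ discrete and torsion-free. They noted that the argument for the circle relies on a subgroup of finite index in the dual, so that it does not reach, for instance, the $p$-adic integers. Our main theorem is the conjecture with which their paper ends.

\begin{thm}\label{main}
Let $G$ be a non-discrete locally compact Abelian group.
\begin{enumerate}
\item If $G$ is compact then $\cS(G)=M_{00}(G)\oplus\CC\delta_0$.
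\item If $G$ is non-compact then $\cS(G)=\CC\delta_0$.
\end{enumerate}
\end{thm}

By \cite[Lemma 6]{ow1}, convolution with a spectrally reasonable measure preserves $\cN(G)$. We find all measures with this property.

\begin{thm}\label{conv}
Let $G$ be non-discrete. The set of all $\mu\in M(G)$ satisfying $\mu\ast\cN(G)\subset\cN(G)$ is $M_{00}(G)\oplus\CC\delta_0$ if $G$ is compact, and $M_{00}(G)\cup\CC\delta_0$ if $G$ is non-compact.
\end{thm}

Next, the third summand in Theorem \ref{HS} can be dropped. In view of the Wiener--Pitt phenomenon, two summands are optimal for non-discrete $G$.

\begin{thm}\label{two}
For every locally compact Abelian group $G$ we have $M(G)=\cN(G)+\cN(G)$.
\end{thm}

Our arguments take place on the dual group, and most of them do not need it to be commutative. So let $\Gamma$ be any locally compact group, with Fourier-Stieltjes algebra $B(\Gamma)$ and Fourier algebra $A(\Gamma)$ (see \cite{e}). Let $\triangle$ be the Gelfand space of $B(\Gamma)$ and $\overline\Gamma$ the closure of $\Gamma$ in $\triangle$. Put
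\begin{gather*}
\cN=\{u\in B(\Gamma):\sigma(u)=\overline{u(\Gamma)}\},\qquad \cS=\{u\in B(\Gamma):u+\cN\subset\cN\},\\
B_{00}(\Gamma)=\{u\in B(\Gamma):\psi(u)=0\text{ for all }\psi\in\triangle\setminus\Gamma\}.
\end{gather*}
For $\Gamma=\widehat G$ the Fourier-Stieltjes transform identifies $M(G)$, $L^1(G)$, $M_{00}(G)$, $\cN(G)$, $\cS(G)$ with $B(\Gamma)$, $A(\Gamma)$, $B_{00}(\Gamma)$, $\cN$, $\cS$, and $G$ is compact exactly when $\Gamma$ is discrete. The non-commutative setting was investigated by Ohrysko and M. Wasilewski \cite{owa}. For discrete $\Gamma$ they showed that $B_{00}(\Gamma)\subset\cS$, and that $B(\Gamma)=\cN+\cN+\cN$ if $\Gamma$ has an infinite Abelian subgroup.

\begin{thm}\label{nc}
Let $\Gamma$ be a locally compact group.
\begin{enumerate}
\item If $\Gamma$ is non-discrete then either $\cN=B(\Gamma)$ or $\cS=\CC1$.
\item If $\Gamma$ is non-discrete or has an infinite Abelian subgroup then $B(\Gamma)=\cN+\cN$.
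\item Suppose that $\Gamma$ is discrete, has an element of infinite order, and each of its infinite subgroups contains an infinite Abelian subgroup. Then $\cS=B_{00}(\Gamma)\oplus\CC1$.
\end{enumerate}
\end{thm}

Part (3) applies in particular to all infinite virtually torsion-free groups.

As in \cite{h,hs,ow1,ow2}, we make a spectrum natural by covering it with a disc of values taken on another part of the group. In the discrete case those papers keep the two parts apart by means of disjoint supports. We use instead a partition of unity $s$, $1-s$ built from the function under examination. Since $\sigma(s)\subset[0,1]$, the convexity of the disc makes disjointness unnecessary.

We close the introduction with the standard facts that will be used. By \cite{e}, $B(\Gamma)$ is invariant under translations and complex conjugation, and $A(\Gamma)$ is a closed ideal with Gelfand space $\Gamma$. Hence $A(\Gamma)\subset B_{00}(\Gamma)\subset C_0(\Gamma)\cap\cN$. If $C\subset U\subset\Gamma$ with $C$ compact and $U$ open, there is $k\in A(\Gamma)$ with $\chi_C\leq k\leq\chi_U$. If $H$ is a subgroup of a discrete group $\Gamma$, extension by zero identifies $B(H)$ isometrically with the ideal $\chi_HB(\Gamma)$, and the Gelfand space of $B(H)$ with $\{\psi\in\triangle:\psi(\chi_H)=1\}$.

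The set $\cN$ is invariant under conjugation, multiplication by scalars and addition of constants. Therefore $\cS$ is a linear space with $\CC1\subset\cS\subset\cN$, and it is spanned by its real-valued elements. Note also that $\cN\neq B(\Gamma)$ implies $\triangle\neq\overline\Gamma$.

\begin{f}\label{c0}
If $u\in B(\Gamma)\cap C_0(\Gamma)$ and $\varphi(u)=0$ for all $\varphi\in\triangle\setminus\overline\Gamma$, then $u\in B_{00}(\Gamma)$.
\end{f}
\begin{proof}
A net in $\Gamma$ converging to $\psi\in\overline\Gamma\setminus\Gamma$ eventually leaves every compact subset of $\Gamma$, so $\psi(u)=0$ as well.
\end{proof}

The next fact is the known half of Theorem \ref{main} (see \cite[Theorem 2.2]{ow2} and \cite{owa}).

\begin{f}\label{easy}
If $\Gamma$ is discrete then $B_{00}(\Gamma)\subset\cS$.
\end{f}
\begin{proof}
Let $u\in B_{00}(\Gamma)$, $v\in\cN$ and $\lambda\notin\overline{(u+v)(\Gamma)}$. Then $|v-\lambda|$ is bounded away from zero off a finite set. Thus $F=\{v=\lambda\}$ is finite and $\lambda$ is not an accumulation point of $\sigma(v)=\overline{v(\Gamma)}$. Suppose that $\psi(u+v)=\lambda$ for some $\psi\in\triangle$. Then $\psi\notin\Gamma$, so $\lambda=\psi(v)$ is an isolated point of $\sigma(v)$. The corresponding spectral idempotent is $\chi_F$, whence $\psi(\chi_F)=1$. This is impossible, as $\chi_F\in A(\Gamma)$.
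\end{proof}

\section{Test functions}
The purpose of this section is to give a criterion for a real-valued function not to be spectrally reasonable. First we put the Wiener--Pitt phenomenon in a convenient form.

\begin{lem}\label{w}
For every $\varphi\in\triangle\setminus\overline\Gamma$ there is $w\in B(\Gamma)$ with $\varphi(w)=i$ and $\|w\|_\infty\leq\frac14$.
\end{lem}
\begin{proof}
Some basic neighbourhood of $\varphi$ misses $\Gamma$. Hence there are $u_1,\dots,u_n\in\ker\varphi$ such that $h:=\sum_ju_j\overline{u_j}\geq1$ on $\Gamma$. Since $\varphi(h)=0$, we can take $w=i(1-h/\|h\|_\infty)^m$ with $m$ large.
\end{proof}

\begin{de}
Let $u\in\cN$ be real-valued and let $\varphi\in\triangle\setminus\overline\Gamma$. A test function for $(u,\varphi)$ is an element $v\in\cN$ such that $\varphi(v)=i$ and, for some $\delta>0$,
\[
|v(\gamma)|\leq\tfrac12\quad\text{whenever }\gamma\in\Gamma\text{ and }|u(\gamma)-\varphi(u)|<\delta.
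\]
\end{de}

\begin{lem}\label{test}
Let $v$ be a test function for $(u,\varphi)$. Then $u+tv\notin\cN$ for all small $t>0$, so $u\notin\cS$. If $\varphi(u)\neq0$, then also $u(1+tv)\notin\cN$ for all small $t>0$, so $u\cN\not\subset\cN$.
\end{lem}
\begin{proof}
The number $b=\varphi(u)$ is real because $u\in\cN$. Put $(h,\beta)=(v,1)$ for the first assertion and $(h,\beta)=(uv,b)$ for the second. Then $\varphi(h)=i\beta\neq0$. After decreasing $\delta$, we have $|h|\leq\frac34|\beta|$ on the set $\{|u-b|<\delta\}$.

Compare the point $b+it\beta=\varphi(u+th)$ of $\sigma(u+th)$ with a value $(u+th)(\gamma)$. If $|u(\gamma)-b|<\delta$, their imaginary parts differ by at least $t|\beta|/4$. Otherwise their real parts differ by at least $\delta-t\|h\|_\infty$. So $u+th\notin\cN$ whenever $0<t<\delta/\|h\|_\infty$.
\end{proof}

\section{Spectrally reasonable measures}
We now construct test functions and prove Theorem \ref{main}. The two cases are treated separately.

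\subsection{Compact groups}
Here $\Gamma$ is discrete. We need a classical interpolation theorem, which says that every infinite set contains an infinite $I_0$ set (\cite{hrn}; for the formulation with discrete measures see \cite{k,gh}).

\begin{thm}[Hartman, Ryll-Nardzewski; Kahane]\label{I0}
Every infinite subset of a discrete Abelian group $H$ contains an infinite set $E$ such that each bounded function on $E$ is the restriction of $\widehat\mu$ for some $\mu\in M_d(\widehat H)$.
\end{thm}

\begin{lem}\label{disc}
Let $(\gamma_n)$ be a sequence of distinct elements of a discrete Abelian group $H$. There is $\rho\in B(H)$ such that $r(\rho)\leq1$ and every point of $\DD$ is a cluster point of the sequence $(\rho(\gamma_n))$.
\end{lem}
\begin{proof}
Passing to a subsequence, we may assume that $\{\gamma_n\}$ has the property in Theorem \ref{I0}. Choose transforms $\alpha,\beta$ of discrete measures such that the points $(\alpha(\gamma_n),\beta(\gamma_n))$ form a dense subset of $[0,2\pi]^2$. Taking real parts, we may assume that $\alpha$ and $\beta$ are real-valued. Discrete measures have natural spectra, so $\sigma(\alpha)$ and $\sigma(\beta)$ are real. Thus $\rho=e^{i\beta}\cos\alpha$ has both properties.
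\end{proof}

\begin{prop}\label{pd}
Let $\Gamma$ be discrete, let $u\in\cN$ be real-valued and let $\varphi\in\triangle\setminus\overline\Gamma$. If $(u,\varphi)$ has no test function, then $u-\varphi(u)$ vanishes at infinity on every left coset of every Abelian subgroup of $\Gamma$.
\end{prop}
\begin{proof}
Put $b=\varphi(u)$. If the conclusion fails, some coset of an Abelian subgroup contains distinct points $\gamma_n$ with $u(\gamma_n)\to a\neq b$. Lemma \ref{disc}, followed by extension by zero and a translation, gives $\rho\in B(\Gamma)$ with $r(\rho)\leq1$ such that $(\rho(\gamma_n))$ clusters at every point of $\DD$. Take $w$ from Lemma \ref{w}, let $R=r(w)$, and define
\[
s=\sin^2\left(\frac\pi2\cdot\frac{u-b}{a-b}\right),\qquad v=(1-s)w+Rs\rho.
\]

Since $\sigma(u)\subset\mathbb{R}$, we have $\psi(s)\in[0,1]$ for every $\psi\in\triangle$. Hence $\psi(v)$ is a convex combination of $\psi(w)$ and $R\psi(\rho)$, and so $\sigma(v)\subset R\DD$. On the other hand $s(\gamma_n)\to1$, so $(v(\gamma_n))$ clusters at every point of $R\DD$. Therefore $v\in\cN$.

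As $\varphi(s)=0$, we have $\varphi(v)=i$. Finally, if $\delta$ is small then $Rs\leq\frac14$ on $\{|u-b|<\delta\}$, and $|v|\leq\frac12$ there. Thus $v$ is a test function, contrary to the assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The group $\Gamma=\widehat G$ is discrete, infinite and Abelian, and $\triangle\neq\overline\Gamma$ by the Wiener--Pitt phenomenon. Let $u\in\cS$ be real-valued. By Lemma \ref{test} and Proposition \ref{pd}, $u-\varphi(u)\in C_0(\Gamma)$ for every $\varphi\in\triangle\setminus\overline\Gamma$. So $u$ has a limit $b$ at infinity, and $\varphi(u)=b$ for all such $\varphi$. Fact \ref{c0} gives $u-b\in B_{00}(\Gamma)$. This proves $\cS\subset B_{00}(\Gamma)\oplus\CC1$, and the reverse inclusion follows from Fact \ref{easy}.
\end{proof}

\subsection{Non-compact groups}
Now $\Gamma$ is non-discrete. A compact set $C\subset\Gamma$ is a Helson set if every continuous function on $C$ extends to an element of $A(\Gamma)$. The passage to non-commutative groups in the next lemma follows the one used for compact groups in \cite[Section 3]{owa}.

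\begin{lem}\label{helson}
Every non-empty open subset $U$ of a non-discrete locally compact group $\Gamma$ contains a Helson set homeomorphic to the Cantor set.
\end{lem}
\begin{proof}
It suffices to find one such set in $\Gamma$: we then translate it to meet $U$ and pass to a non-empty relatively clopen subset lying in $U$. For Abelian groups its existence is classical \cite[\S41]{hr}. In general $A(\Gamma)|_H=A(H)$ for every closed subgroup $H$ by Herz's theorem \cite{he}, so we only need a non-discrete closed Abelian subgroup. If the identity component of $\Gamma$ is non-trivial, it has a non-trivial one-parameter subgroup \cite{mz}, and we take its closure. Otherwise $\Gamma$ has an infinite compact open subgroup. By Zelmanov's theorem \cite{ze} this contains an infinite Abelian subgroup, and again we take the closure.
\end{proof}

The following is a localized form of Hatori's theorem.

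\begin{lem}\label{local}
Let $U$ be a non-empty open subset of a non-discrete group $\Gamma$ and let $w\in B(\Gamma)$. There is $f\in A(\Gamma)$ vanishing off $U$ such that $w+f\in\cN$.
\end{lem}
\begin{proof}
Take $C\subset U$ from Lemma \ref{helson}. Every non-empty compact metric space is a continuous image of $C$, so there is $h\in A(\Gamma)$ with $h(C)=\sigma(w)$. Choose $k\in A(\Gamma)$ with $\chi_C\leq k\leq\chi_U$ and put $f=k(h-w)$. For $\psi\in\triangle\setminus\Gamma$ we get $\psi(w+f)=\psi(w)\in h(C)=(w+f)(C)$.
\end{proof}

\begin{prop}\label{pn}
Let $\Gamma$ be non-discrete, let $u\in\cN$ be real-valued and let $\varphi\in\triangle\setminus\overline\Gamma$. If $(u,\varphi)$ has no test function, then $u$ is identically equal to $\varphi(u)$.
\end{prop}
\begin{proof}
Otherwise $U=\{|u-\varphi(u)|>\delta\}$ is non-empty for some $\delta>0$. Apply Lemma \ref{local} to $U$ and the function $w$ of Lemma \ref{w}. Then $v=w+f$ belongs to $\cN$, satisfies $\varphi(v)=i$ and coincides with $w$ off $U$. So it is a test function.
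\end{proof}

\begin{proof}[Proof of Theorems \ref{nc}(1) and \ref{main}(2)]
If $\cN\neq B(\Gamma)$, there exists $\varphi\in\triangle\setminus\overline\Gamma$. By Lemma \ref{test} and Proposition \ref{pn}, every real-valued element of $\cS$ is constant, so $\cS=\CC1$. If $G$ is non-compact and non-discrete, this applies to $\Gamma=\widehat G$ by the Wiener--Pitt phenomenon.
\end{proof}

\section{Convolution in place of addition}
In this section $G$ is non-discrete and $\Gamma=\widehat G$. Besides test functions we use \cite[Theorem 1.11]{ow2}, which is derived there from the description of the interior of the \v{S}ilov boundary of $M(G)$. It is not needed elsewhere in this paper.

\begin{thm}[Ohrysko, Wojciechowski]\label{shilov}
If the Gelfand transform of $\mu\in M(G)$ vanishes off the closure of $\widehat G$, then $\mu\in M_{00}(G)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{conv}]
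The measures listed have the required property, because $B_{00}(\Gamma)$ is an ideal contained in $\cN$, and contained in $\cS$ when $\Gamma$ is discrete.

Conversely, let $u\cN\subset\cN$. Then $\overline u\cN\subset\cN$, so $\tau=|u|^2$ satisfies $\tau\cN\subset\cN$. In particular $\tau\in\cN$.

\underline{Case 1}: $\varphi(\tau)=0$ for all $\varphi\in\triangle\setminus\overline\Gamma$. By Theorem \ref{shilov}, $\tau$ vanishes at infinity, and hence so does $u$. For $k\in A(\Gamma)$ we have $1-k\in\cN$ and so $u(1-k)\in\cN$. Thus, for $\psi\in\triangle\setminus\Gamma$,
\[
|\psi(u)|=|\psi(u(1-k))|\leq\|u(1-k)\|_\infty .
\]
The right-hand side can be made arbitrarily small, so $u\in B_{00}(\Gamma)$.

\underline{Case 2}: $b=\varphi(\tau)\neq0$ for some $\varphi\in\triangle\setminus\overline\Gamma$. By Lemma \ref{test}, $(\tau,\varphi)$ has no test function. If $\Gamma$ is non-discrete, then $|u|^2=b$ by Proposition \ref{pn}, and we put $u_1=u$. If $\Gamma$ is discrete, then $|u|^2\to b$ at infinity by Proposition \ref{pd}. In this case $F=\{u=0\}$ is finite and we put $u_1=u+\chi_F$.

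In both cases $|u_1|$ is bounded away from zero and $u_1\cN\subset\cN$ (for discrete $\Gamma$ use Fact \ref{easy}). In particular $u_1\in\cN$, so $u_1$ is invertible. Let $v\in\cN$ and let $\lambda$ lie outside the closure of the range of $u_1^{-1}+v$. The function
\[
u_1(u_1^{-1}+v-\lambda)=1+u_1(v-\lambda)
\]
belongs to $\cN$ and is bounded away from zero, so it is invertible. Hence $\lambda\notin\sigma(u_1^{-1}+v)$, which shows that $u_1^{-1}\in\cS$.

Now apply Theorem \ref{main}. If $\Gamma$ is non-discrete, $u$ is constant. If $\Gamma$ is discrete, the Gelfand transform of $u_1^{-1}$ is constant on $\triangle\setminus\Gamma$. The same then holds for $u_1$ and for $u$, that is, $u\in B_{00}(\Gamma)\oplus\CC1$.
\end{proof}

\section{Sums of two measures with natural spectra}
Our aim here is Theorem \ref{nc}(2), which contains Theorem \ref{two} apart from the trivial case of finite groups. In the discrete case we will cover the spectrum of a given function by a disc placed where that function is under control.

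Every infinite Abelian group has an infinite subgroup $\Lambda$ of one of two types:
\begin{enumerate}
\item[(I)] $k\Lambda$ has finite index in $\Lambda$ for every $k\geq1$;
\item[(II)] $\Lambda$ has prime exponent $q$.
\end{enumerate}
Indeed, a non-torsion group contains $\ZZ$. A group with infinitely many elements of prime order contains $\bigoplus_n\ZZ/p_n\ZZ$, with the primes $p_n$ all distinct or all equal. An infinite torsion group with finitely many such elements contains a Pr\"ufer group, which is divisible.

The idea of smoothing a continuous measure by convolution with a Riesz product is classical; see \cite{d,gm}. We need a version with coefficients tending to $1$.

\begin{lem}\label{riesz}
Let $\Lambda$ be an infinite discrete Abelian group of type (I) or (II). Let $c$ be the transform of a continuous measure on $\widehat\Lambda$, and let $g\geq0$ be an almost periodic function on $\Lambda$ with $g(0)=0$. Then there are $a\in B(\Lambda)$ and distinct $\gamma_n\in\Lambda$ such that
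\[
\|a\|=1,\qquad ac\in\ell^1(\Lambda),\qquad a(\gamma_n)\to1,\qquad c(\gamma_n)\to0,\qquad g(\gamma_n)\to0.
\]
\end{lem}
\begin{proof}
Let $m$ be an invariant mean on $\ell^\infty(\Lambda)$. If $h$ is the transform of a continuous measure, then $m(|h|^2)=0$ by Wiener's theorem, so $m(|h|)=0$. Moreover, if $\omega\in\Lambda$ and $k\Lambda$ has finite index, then $\gamma\mapsto h(\omega+k\gamma)$ is again the transform of a continuous measure. To see this, multiply the measure by $\overline\omega$ and take its image under $x\mapsto kx$, a homomorphism of $\widehat\Lambda$ with finite kernel. These remarks apply to $h=c$ and, since $\Lambda$ is infinite, to $h=\chi_F$ for finite $F$.

Put $D_n=\{-n,\dots,n\}$ in type (I) and $D_n=\{0,\dots,q-1\}$ in type (II), and let $D_n'=(D_n-D_n)\setminus\{0\}\subset\ZZ$. In either type $k\Lambda$ has finite index for $k\in D_n'$. We choose the $\gamma_n$ inductively, writing
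\[
\Omega_0=\{0\},\qquad\Omega_n=\{\omega+k\gamma_n:\omega\in\Omega_{n-1},\ k\in D_n\}.
\]
Given $\Omega_{n-1}$, let $F=\Omega_{n-1}-\Omega_{n-1}$ and
\[
\Phi(\gamma)=\sum_{k\in D_n'}\Big(\chi_F(k\gamma)+\sum_{\omega\in\Omega_{n-1}}|c(\omega+k\gamma)|\Big).
\]
By the first paragraph $m(\Phi)=0$. By almost periodicity, finitely many translates of $V=\{g<1/n\}$ cover $\Lambda$, so $m(\chi_V)>0$. Hence we can choose $\gamma_n\in V$ with $\Phi(\gamma_n)<2^{-n}$.

This choice gives $k\gamma_n\notin\Omega_{n-1}-\Omega_{n-1}$ for $k\in D_n'$. By induction, each element of $\Omega_n$ has a unique representation $\sum_{j\leq n}k_j\gamma_j$ with $k_j\in D_j$. In particular the $\gamma_n$ are distinct. The choice also gives $\sum_{\Omega_n\setminus\Omega_{n-1}}|c|<2^{-n}$. So $c$ is summable on $\Omega=\bigcup_n\Omega_n$, and $c(\gamma_n)\to0$.

It remains to find $a$ of norm one, supported in $\Omega$, with $a(\gamma_n)\to1$. In type (II) the set $\Omega$ is a subgroup and we take $a=\chi_\Omega$. In type (I) consider the products of Fej\'er kernels
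\[
P_n(x)=\prod_{j=1}^n\ \sum_{|k|\leq j}\Big(1-\frac{|k|}{j+1}\Big)\gamma_j(x)^k\geq0,\qquad x\in\widehat\Lambda .
\]
Their transforms are supported in $\Omega$. By uniqueness of the representations, $\widehat{P_n}(0)=1$ and $\widehat{P_n}(\gamma_j)=j/(j+1)$ for $j\leq n$. Let $a$ be the transform of a weak$^\ast$ cluster point of the probability measures $P_n\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}(2)]
For non-discrete $\Gamma$ the assertion follows from Lemma \ref{local}, since $A(\Gamma)\subset\cN$. Let $\Gamma$ be discrete, let $\Lambda$ be an infinite Abelian subgroup of type (I) or (II), and let $u\in B(\Gamma)$. It suffices to find $v\in\cN$ with $u+v\in\cN$, for then $u=(u+v)+(-v)$.

Write $u|_\Lambda=d+c$, where $d$ and $c$ are the transforms of a discrete and a continuous measure. We may subtract a constant from $u$ and so assume that $d(0)=0$. Then $d=\sum_j\alpha_j(\xi_j-1)$ with characters $\xi_j$ of $\Lambda$ and $\sum_j|\alpha_j|<\infty$. Put
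\[
g=\sum_j|\alpha_j|\,|\xi_j-1| .
\]
The function $z\mapsto|z-1|$ on the unit circle has an absolutely convergent Fourier series. Hence $g$ is the transform of a discrete measure, and $g(0)=0$. For a multiplicative functional $\psi\neq0$ on $B(\Lambda)$ the numbers $\psi(\xi_j)$ are unimodular, so the same series gives
\begin{equation}\label{dom}
\psi(g)=\sum_j|\alpha_j|\,|\psi(\xi_j)-1|\geq|\psi(d)|.
\end{equation}

Take $a$ and $(\gamma_n)$ from Lemma \ref{riesz}, and then $\rho\in B(\Lambda)$ from Lemma \ref{disc}. Extend all functions on $\Lambda$ by zero, put $R=\max\{r(u),r(g)\}$, and define
\[
v=(R-g)a\rho .
\]

Let $\psi\in\triangle\setminus\Gamma$. We claim that $|\psi(u)|+|\psi(v)|\leq R$. If $\psi(a)=0$, then $\psi(v)=0$ and the claim is clear. If $\psi(a)\neq0$, then $\psi(\chi_\Lambda)=1$. Also $\psi(c)=0$, because $ac\in\ell^1(\Lambda)\subset A(\Gamma)$. Thus $\psi(u)=\psi(d)$, and \eqref{dom} yields
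\[
|\psi(u)|+|\psi(v)|\leq\psi(g)+(R-\psi(g))=R.
\]
So the Gelfand transforms of $v$ and $u+v$ map $\triangle\setminus\Gamma$ into $R\DD$.

On the other hand, $|u(\gamma_n)|\leq g(\gamma_n)+|c(\gamma_n)|\to0$ and $v(\gamma_n)-R\rho(\gamma_n)\to0$. Hence $R\DD$ lies in the closure of the range of $v$ and in that of $u+v$. Both functions therefore belong to $\cN$.
\end{proof}

\section{Non-commutative discrete groups}
It remains to prove Theorem \ref{nc}(3). Proposition \ref{pd} controls a spectrally reasonable function only along Abelian cosets. To pass to the whole group we adapt two tools from the treatment of the circle in \cite{ow2}, namely idempotents and the measures constructed in \cite{p}.

\begin{thm}[Parreau]\label{par}
There is $\mu\in M(\mathbb{T})$ with $\sigma(\mu)\subset\mathbb{R}$ and $\mu\notin\cN(\mathbb{T})$.
\end{thm}

The next lemma is a variant of the coset lemma of \cite{owa} used in \cite[Theorem 3.1]{ow2}.

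\begin{lem}\label{coset}
Let $\Gamma$ be a discrete group in which every infinite subgroup contains an infinite Abelian subgroup. If $\chi_E\in B(\Gamma)$ and $E$ meets every left coset of every Abelian subgroup in a finite set, then $E$ is finite.
\end{lem}
\begin{proof}
By Host's idempotent theorem \cite{ho}, $E$ belongs to the Boolean algebra generated by the left cosets of subgroups. So $E$ is a finite union of sets $x(H\setminus Y)$, where $H$ is a subgroup and $Y=\bigcup_{j=1}^mx_jH_j$ is a union of $m\geq0$ cosets contained in $H$. We may assume that every $H_j$ has infinite index in $H$: otherwise split $H$ into cosets of the intersection of those $H_j$ which have finite index. It suffices to show that each such $H$ is finite.

By Neumann's lemma \cite{n}, no group is a finite union of cosets of subgroups of infinite index. We can therefore choose $g_0,\dots,g_m\in H$ successively so that $g_i\notin g_lx_jH_jx_j^{-1}$ for all $l<i$ and all $j$. For each $j$ the cosets $g_0x_jH_j,\dots,g_mx_jH_j$ are then pairwise disjoint. By the pigeonhole principle $\bigcap_ig_iY=\emptyset$, that is, $H=\bigcup_ig_i(H\setminus Y)$. Thus finitely many left translates of $E$ cover $H$. It follows that every Abelian subgroup of $H$ is finite, and so $H$ is finite.
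\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}(3)]
One inclusion follows from Fact \ref{easy}. For the other, fix an infinite cyclic subgroup $Z$ of $\Gamma$. By Theorem \ref{main} we may assume that $Z\neq\Gamma$.

Let $J\subset\mathbb{R}\setminus\{0\}$ be a non-degenerate compact interval. Theorem \ref{par} and an affine change give $p_J\in B(Z)$ whose spectrum in $B(Z)$ is non-natural and contained in $J$. Extension by zero adds only the point $0$ to its spectrum and to its range, so $p_J\notin\cN$. In particular $\triangle\neq\overline\Gamma$.

Let $u\in\cS$ be real-valued. By Lemma \ref{test} and Proposition \ref{pd}, for every $\varphi\in\triangle\setminus\overline\Gamma$ the function $u-\varphi(u)$ vanishes at infinity on all left cosets of Abelian subgroups. Applied to $Z$, this shows that $\varphi(u)$ does not depend on $\varphi$. Subtracting a constant, we assume that it is zero. By Fact \ref{c0} it is enough to prove that $u\in C_0(\Gamma)$.

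We show first that $\sigma(u)$ contains no interval. Suppose that it contains an interval $J$ as above, and put $X=\overline{u(\Gamma\setminus Z)}$. Since $\overline{u(Z)}$ is countable and $u\in\cN$, we have $J\subset X$. Also $0\in X$, because $u$ vanishes at infinity on the other cosets of $Z$. By Facts \ref{c0} and \ref{easy}, $u\chi_Z\in\cS$. Hence $u_1=u-u\chi_Z\in\cS$ and $\sigma(u_1)=X$. For $\psi\in\triangle$ we have
\[
\psi(u_1+p_J)=\begin{cases}\psi(p_J)\in J&\text{if }\psi(\chi_Z)=1,\\ \psi(u_1)\in X&\text{if }\psi(\chi_Z)=0.\end{cases}
\]
The closure of the range of $u_1+p_J$ contains $X$, so $u_1+p_J\in\cN$. As $-u_1\in\cS$, we obtain $p_J\in\cN$, a contradiction.

Thus $\sigma(u)$ is nowhere dense in $\mathbb{R}$, and there are arbitrarily small $\varepsilon>0$ with $\pm\varepsilon\notin\sigma(u)$. For such $\varepsilon$ the functional calculus shows that the indicator of $E=\{|u|>\varepsilon\}$ belongs to $B(\Gamma)$. By Lemma \ref{coset} the set $E$ is finite. Hence $u\in C_0(\Gamma)$.
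\end{proof}

\section{Concluding remarks}
The set $\cS$ is now known for every Abelian and every non-discrete locally compact group $\Gamma$. We have not determined it for all discrete groups. In Theorem \ref{nc}(3) the element of infinite order serves only to make Theorem \ref{par} available. Any infinite Abelian subgroup carrying a function with a real, non-natural spectrum would do as well.

Removing the hypothesis on subgroups would require new information about arbitrary infinite groups. Suppose that $T$ is an infinite discrete group such that every element of $B(T)$ has countable spectrum, and let $\Gamma=T\times\ZZ$ and $e=\chi_{T\times\{0\}}$. For $v\in\cN$, the part of $\sigma(e+v)$ outside the closure of the range of $e+v$ is countable and relatively open. If it were non-empty it would contain an isolated point of the spectrum, and such a point is always a value of the function. So $e\in\cS$, although $e\notin B_{00}(\Gamma)\oplus\CC1$. We do not know whether such a group $T$ exists.

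\begin{thebibliography}{99}
\bibitem{d} R. Doss, \emph{Convolution of singular measures}, Studia Math. 45 (1973), 111--117.
\bibitem{e} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France 92 (1964), 181--236.
\bibitem{gh} C. C. Graham, K. E. Hare, \emph{Interpolation and Sidon Sets for Compact Groups}, Springer, 2013.
\bibitem{gm} C. C. Graham, A. MacLean, \emph{A multiplier theorem for continuous measures}, Studia Math. 66 (1979/80), 213--225.
\bibitem{hrn} S. Hartman, C. Ryll-Nardzewski, \emph{Almost periodic extensions of functions}, Colloq. Math. 12 (1964), 23--39.
\bibitem{h} O. Hatori, \emph{Measures with natural spectra on locally compact abelian groups}, Proc. Amer. Math. Soc. 126 (1998), 2351--2353.
\bibitem{hs} O. Hatori, E. Sato, \emph{Decompositions of measures on compact abelian groups}, Tokyo J. Math. 24 (2001), 13--18.
\bibitem{he} C. Herz, \emph{Harmonic synthesis for subgroups}, Ann. Inst. Fourier 23 (1973), no. 3, 91--123.
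\bibitem{hr} E. Hewitt, K. A. Ross, \emph{Abstract Harmonic Analysis II}, Springer, 1970.
\bibitem{ho} B. Host, \emph{Le th\'eor\`eme des idempotents dans $B(G)$}, Bull. Soc. Math. France 114 (1986), 215--223.
\bibitem{k} J.-P. Kahane, \emph{Ensembles de Ryll-Nardzewski et ensembles de Helson}, Colloq. Math. 15 (1966), 87--92.
\bibitem{mz} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
\bibitem{n} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.
\bibitem{owa} P. Ohrysko, M. Wasilewski, \emph{Spectral theory of Fourier--Stieltjes algebras}, arXiv:1705.05457.
\bibitem{ow1} P. Ohrysko, M. Wojciechowski, \emph{Spectrally reasonable measures}, arXiv:1506.03015.
\bibitem{ow2} P. Ohrysko, M. Wojciechowski, \emph{Spectrally reasonable measures II}, arXiv:1903.04853.
\bibitem{p} F. Parreau, \emph{Measures with real spectra}, Invent. Math. 98 (1989), 311--330.
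\bibitem{r} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.
\bibitem{w} J. H. Williamson, \emph{A theorem on algebras of measures on topological groups}, Proc. Edinburgh Math. Soc. 11 (1959), 195--206.
\bibitem{z} M. Zafran, \emph{On the spectra of multipliers}, Pacific J. Math. 47 (1973), 609--626.
\bibitem{ze} E. I. Zelmanov, \emph{On periodic compact groups}, Israel J. Math. 77 (1992), 83--95.
\end{thebibliography}
\end{document}
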